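# Almost sure approximations for Wiener functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leão and Ohashi discretized Wiener functionals along the dyadic hitting times of Brownian motion and proved that the resulting semimartingale skeleton converges in weak topologies. We prove almost sure convergence along the full sequence. For every square-integrable martingale, the two components of the skeleton converge uniformly almost surely, and the discrete stochastic derivative converges almost everywhere. The same holds after adding a continuous remainder with integrable supremum and summable energy. The derivative satisfies a maximal inequality of weak type $(2,2)$, but not of strong type. We also find the exact range of the pointwise Clark–Ocone formula. It holds for all payoffs in $L\log^{1/2}L$, and every larger Orlicz class contains a payoff for which the approximation diverges almost everywhere.

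## 1. Introduction

A basic question about any discretization of a stochastic system is whether its canonical decomposition converges to that of the original system. For martingale representations, this was studied by Jacod, Méléard and Protter [8], by Briand, Delyon and Mémin [3] and, in great generality, by Papapantoleon, Possamaï and Saplaouras [13]. Bender and Parczewski [1] proved strong $L^2$-convergence of discrete Clark–Ocone derivatives. These results give convergence in law, in probability or in mean.

Leão and Ohashi [10] proposed a scheme that reaches beyond semimartingales. The Brownian motion $B$ is observed each time it moves by $2^{-k}$, and a process $X$ is replaced by its conditional expectation $\delta^kX$ given these observations. This produces a semimartingale decomposition $\delta^kX=X_0+M^{k,X}+N^{k,X}$ and a difference quotient $\mathcal D^kX$. Suppose that $X$ has finite energy, has a covariation with $B$ along the scheme, and is the weak limit of $\delta^kX$. Theorems 3.1 and 4.1 of [10], with the corrections in [11], then give an orthogonal decomposition
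$$X=X_0+M+N,\qquad M=\int H\,dB,\tag{1.1}$$
such that
$$M^{k,X}\to M,\qquad N^{k,X}\to N,\qquad \mathcal D^kX\to H\tag{1.2}$$
weakly. The extensions in [2, 12] to several dimensions and to other discrete structures are also built on weak topologies.

The goal of this paper is to establish (1.2) along almost every path. For $M$ square-integrable, we show that the contribution of $M$ to all three limits converges almost surely, with no regularity assumption on $H$ (Theorems 3.1 and 4.2). Hence only $N$ can obstruct convergence. The martingale parts converge strongly if and only if the energy of $N$ tends to zero. They converge almost surely if this energy is summable in $k$. Some condition on $N$ is needed (Remark 3.2).

For the derivative we can drop finite energy. We prove that $\mathcal D^kX\to H$ almost everywhere if $N$ has bounded $p$-variation in mean for some $p<2$ and
$$\mathbb E\,|M_T|\sqrt{\log(e+|M_T|)}<\infty.\tag{1.3}$$
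Both conditions are sharp. In particular, the natural conjecture that the Clark–Ocone approximation converges almost everywhere for every integrable payoff is false, and (1.3) is the exact Orlicz condition (Theorem 5.1). To our knowledge, almost everywhere convergence was not known even for general bounded payoffs.

The main difficulty is that $(\mathcal D^kX)_k$ is not a martingale in $k$. Every level records the exact hitting times, so a single rapidly oscillating function of one hitting time produces errors of the same size at arbitrarily many levels. We separate each hitting time from the interior of the interval that it closes. In the interior the error gains smoothness, which gives almost orthogonality in the manner of Cotlar and Stein. The errors attached to a single hitting time are then summed geometrically.

Two further ideas are borrowed. Reaching $L\log^{1/2}L$ by duality with a sub-Gaussian estimate is familiar from Chang, Wilson and Wolff [7] and Tao and Wright [14]. Our counterexample is a Riesz product in the spirit of the divergence examples for two-parameter martingales [6]. We work in the one-dimensional dyadic setting of [10] and do not treat the multidimensional schemes of [2, 12].

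Section 2 fixes the notation and proves an approximation lemma. Section 3 treats the semimartingale decomposition and Section 4 the stochastic derivative. Section 5 determines the range of the Clark–Ocone formula.

## 2. Preliminaries

Let $B$ be a standard Brownian motion with augmented natural filtration $\mathbb F=(\mathcal F_t)$. All random variables are $\mathcal F_\infty$-measurable. Fix $0<T<\infty$. Let $\mu=\mathrm{Leb}\times\mathbb P$ on $(0,\infty)\times\Omega$, and let $\mu_T$ be its restriction to $(0,T]\times\Omega$.

We put $\|Y\|_{\mathrm B^2}^2=\mathbb E\sup_{t\le T}|Y_t|^2$, and $\mathrm H^2$ is the space of martingales in $\mathrm B^2$ starting from zero. The symbol $\|\cdot\|$ denotes the norm of $L^2(\mathbb P)$ or an operator norm on that space. Constants $C$ are universal, and constants $C_T$ depend only on $T$.

For $k\ge0$ let $\varepsilon_k=2^{-k}$, $T^k_0=0$ and
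$$T^k_n=\inf\{t>T^k_{n-1}:|B_t-B_{T^k_{n-1}}|=\varepsilon_k\}.$$
We call $I^k_n=(T^k_{n-1},T^k_n]$ a *cell* of level $k$, and we put
$$\tau^k_n=|I^k_n|/\varepsilon_k^2,\qquad \sigma^k_n=(B_{T^k_n}-B_{T^k_{n-1}})/\varepsilon_k,\qquad \mathcal G^k_n=\sigma(\tau^k_i,\sigma^k_i:i\le n).$$
Let $\mathbb F^k$ be the filtration of the walk $A^k_t=\varepsilon_k\sum_n\sigma^k_n1_{\{T^k_n\le t\}}$. We use the following facts throughout.

* The variables $\tau^k_n$ and $\sigma^k_n$ and the $\sigma$-algebra $\mathcal F_{T^k_{n-1}}$ are independent. The sign is symmetric. The law of $\tau^k_n$ is that of the exit time $\tau$ of $B$ from $(-1,1)$, and $\mathbb E\tau=1$.
* For $i\le l$, each $T^i_n$ is one of the $T^l_m$. The event $\{T^i_n=T^l_m\}$, and on it the signs $\sigma^i_1,\dots,\sigma^i_n$, are determined by $\sigma^l_1,\dots,\sigma^l_m$. Two cells are nested or disjoint, and $\{I^l_m\subset I^i_n\}\in\mathcal F_{T^l_{m-1}}$.
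* Both $\mathcal G^k_\infty$ and $\sigma(\sigma^k_n:n\ge1)$ increase with $k$. They generate $\mathcal F_\infty$ up to null sets, because $T^k_{\lfloor4^kt\rfloor}\to t$ in probability.

The density of $\tau$ is positive on $(0,\infty)$ and is given by (see [5])
$$f(t)=\sqrt{\tfrac{2}{\pi t^3}}\sum_{i\ge0}(-1)^i(2i+1)e^{-(2i+1)^2/2t}=\frac\pi2\sum_{i\ge0}(-1)^i(2i+1)e^{-(2i+1)^2\pi^2t/8}.$$
Extended by zero, $f$ is $C^1$ on $\mathbb R$ with bounded derivative. The two series also show that the hazard rate $\lambda(t)=f(t)/\mathbb P(\tau>t)$ is bounded and that
$$|f'(t)|\le C(1+t^{-2})f(t),\qquad \mathbb E\tau^{-4}<\infty.\tag{2.1}$$
Moreover, $\mathbb P(\tau<t)\le Cf(t)$ for $t\le1$ and $\mathbb P(\tau>t)\le Cf(t)$ for $t\ge1$.

Let $g$ be bounded and locally absolutely continuous, with $g(1)=0$. Writing $g(\tau)^2=2\int_1^\tau gg'$ gives $\mathbb Eg(\tau)^2\le C\,\mathbb E|gg'|(\tau)$. By the Cauchy–Schwarz inequality and truncation, every locally absolutely continuous $g$ on $(0,\infty)$ satisfies
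$$\operatorname{Var}g(\tau)\le C\,\mathbb Eg'(\tau)^2.\tag{2.2}$$

### 2.1. The approximate decomposition

A *Wiener functional* is an optional process $X$ for which every $X_{T^k_n}$ is integrable. Processes given on $[0,T]$ are kept constant after $T$. Following [10], set
$$\delta^kX_t=\mathbb E[X_{T^k_n}|\mathcal G^k_n]\qquad\text{for }T^k_n\le t<T^k_{n+1}.$$
By independence, the jump of $\delta^kX$ at $T^k_n$ is $\Delta^k_nX=\mathbb E[X_{T^k_n}-X_{T^k_{n-1}}|\mathcal G^k_n]$. The discrete derivative and the energies are
$$\mathcal D^kX=\sum_{n\ge1}\frac{\Delta^k_nX}{\varepsilon_k\sigma^k_n}1_{I^k_{n+1}},\qquad e_{k,p}(X)=\mathbb E\sum_{n\ge1}|\Delta^k_nX|^p1_{\{T^k_n\le T\}},\qquad e_k=e_{k,2}.$$
Finite energy in the sense of [10] means $\sup_ke_k(X)<\infty$. Since $|I^k_{n+1}|$ is independent of $\mathcal G^k_n$,
$$\int|\mathcal D^kX|^p\,d\mu_T\le\varepsilon_k^{2-p}e_{k,p}(X).\tag{2.3}$$

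Let $\delta^kX=X_0+M^{k,X}+N^{k,X}$ be the special semimartingale decomposition in $\mathbb F^k$. Put
$$g_n(s)=\mathbb E[\Delta^k_nX|\mathcal G^k_{n-1},\tau^k_n=s],\qquad \Gamma_n(s)=\int_0^sg_n(u)\lambda(u)\,du.$$
The formula for the compensator of a marked point process (compare [10], Lemmas 2.3 and 2.4) reads
$$N^{k,X}_t=\sum_{i<n}\Gamma_i(\tau^k_i)+\Gamma_n\big(4^k(t-T^k_{n-1})\big),\qquad t\in I^k_n.\tag{2.4}$$
This process is continuous. Hence $\mathbb E[M^{k,X}]_T=e_k(X)$, and
$$e_k(X)\le\|M^{k,X}\|^2_{\mathrm B^2}\le4e_k(X).\tag{2.5}$$

For $F\in L^1$, the symbols $\Delta^k_nF$, $\mathcal D^kF$ and $N^{k,F}$ refer to the martingale
$$\mathbb E[F|\mathcal F_t]=\mathbb EF+\int_0^tH^F_s\,dB_s.$$
Thus $\Delta^k_nF=\mathbb E[F|\mathcal G^k_n]-\mathbb E[F|\mathcal G^k_{n-1}]$. We write $\mathcal D^*F=\sup_k|\mathcal D^kF|$.

### 2.2. Local projections

Put $\mathcal A^k_n=\mathcal F_{T^k_{n-1}}\vee\sigma(\sigma^k_n)$ and $\mathcal K^k_n=\mathcal A^k_n\vee\sigma(\tau^k_n)$. For $F\in L^2$ define
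$$Q_kF=\sum_n\big(\mathbb E[F|\mathcal A^k_n]-\mathbb E[F|\mathcal F_{T^k_{n-1}}]\big),\qquad R^k_nF=\mathbb E[F|\mathcal K^k_n]-\mathbb E[F|\mathcal A^k_n].$$
Then $Q_k$, $R_k=\sum_nR^k_n$ and $P_k=Q_k+R_k$ are orthogonal projections, and $Q_kR_k=0$.

The range of $Q_k$ consists of the $L^2$ Itô integrals whose integrands are constant on the cells of level $k$. Hence $Q_k\le Q_{k+1}$.

The range of $P_k$ consists of the $L^2$ sums
$$Y=\sum_n\phi_n(\tau^k_n,\sigma^k_n),\tag{2.6}$$
where $\phi_n$ is an $\mathcal F_{T^k_{n-1}}$-measurable random function and the $n$th term is centered given $\mathcal F_{T^k_{n-1}}$. By the Markov property, $\mathbb E[Y|\mathcal F_t]$ is, on $I^k_n$, a function of $t$, $B_t$ and the past at $T^k_{n-1}$. Its increment over a cell $I^{k+1}_m$ is therefore $\mathcal K^{k+1}_m$-measurable. Hence $P_k\le P_{k+1}$.

**Lemma 2.1.** *Suppose that the $\phi_n$ in (2.6) are locally absolutely continuous in the first variable, with derivatives $\phi_n'$. Then, for $l\ge k$,*
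$$\|(1-Q_l)Y\|^2\le C4^{k-l}\sum_n\mathbb E\,\phi_n'(\tau^k_n,\sigma^k_n)^2.$$

*Proof.* We have $(1-Q_l)Y=R_lY$, and on $\{I^l_m\subset I^k_n\}$ only the $n$th term of $Y$ contributes to $R^l_mY$. By conditioning on $\mathcal F_{T^k_{n-1}}$ and scaling, we may assume that $k=0$ and $Y=\phi(T^0_1,\sigma^0_1)$, with $\phi$ deterministic. We may also assume that the right-hand side is finite.

Define $\nu$ by $T^l_\nu=T^0_1$. Let $\zeta$ be the exit time from $(-1,1)$, and put
$$u(t,x)=\mathbb E_x\phi(t+\zeta,B_\zeta),\qquad u_1(t,x)=\mathbb E_x\phi'(t+\zeta,B_\zeta).$$
On $\{m\le\nu\}$ we have
$$\mathbb E[Y|\mathcal F_{T^l_m}]=u(T^l_{m-1}+\varepsilon_l^2\tau^l_m,B_{T^l_m}),\qquad Z_m:=\mathbb E[\phi'(T^0_1,\sigma^0_1)|\mathcal F_{T^l_m}]=u_1(T^l_m,B_{T^l_m}).$$
Given $\mathcal A^l_m$, the only random quantity here is $\tau^l_m$. The first expression is locally absolutely continuous in $\tau^l_m$, with derivative $\varepsilon_l^2u_1$. This follows from Fubini's theorem, since $\phi'(T^0_1,\sigma^0_1)$ is integrable and $f$ is locally bounded below. By (2.2),
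$$\|R_lY\|^2\le C\varepsilon_l^4\,\mathbb E\sum_{m\le\nu}Z_m^2.$$

Let $Z^*_m=\max_{1\le i\le m}Z_i^2$ and $Z_0^*=0$. Then
$$\sum_{m\le\nu}Z_m^2\le\sum_{i\le\nu}(Z^*_i-Z^*_{i-1})(\nu-i+1).$$
The mean exit time of the simple random walk gives $\mathbb E[\nu-i+1|\mathcal F_{T^l_i}]\le4^l+1$ on $\{i\le\nu\}$. By Doob's inequality,
$$\mathbb E\sum_{m\le\nu}Z_m^2\le4(4^l+1)\,\mathbb E\phi'(T^0_1,\sigma^0_1)^2.\qquad\square$$

## 3. Almost sure decomposition of Wiener functionals

We begin with the convergence of the skeleton itself.

**Lemma 3.1.** *Let $p\in\{1,2\}$, and let $X$ be continuous and adapted with $\mathbb E\sup_{t\le T}|X_t|^p<\infty$. Then $\sup_{t\le T}|\delta^kX_t-X_t|\to0$ almost surely and in $L^p$.*

*Proof.* The $C[0,T]$-valued martingale $\bar X^k=\mathbb E[X|\mathcal G^k_\infty]$ converges to $X$ almost surely and in $L^p$. The steps after $T^k_n$ are independent of $\mathcal F_{T^k_n}$, so $\delta^kX_{T^k_n}=\bar X^k_{T^k_n}$ on $\{T^k_n\le T\}$. The error is thus at most $\sup|\bar X^k-X|$ plus the largest oscillation of $X$ on a cell of level $k$. The mesh on $[0,T]$ tends to zero, because $B$ has no interval of constancy. $\square$

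As observed in [11], $\delta^kM$ need not be an $\mathbb F^k$-martingale when $M$ is a martingale. It is shown there that the drift tends to zero weakly. In fact the drift is square-summable over the levels.

**Proposition 3.1.** *For $F\in L^2$,*
$$\sum_{k\ge0}\mathbb E\sup_{t\ge0}|N^{k,F}_t|^2\le C\|F\|^2.$$

*Proof.* Fix $k$, write $\tau_n=\tau^k_n$ and use (2.4). We have $\sum_n\mathbb Eg_n(\tau_n)^2\le\|F\|^2$ and $\int g_nf=0$. For $h\in L^2(f\,dt)$ put $\tilde h(s)=\mathbb E[h(\tau)|\tau>s]$. Hardy's inequality, in the variable $\mathbb P(\tau>s)$, gives $\int\tilde h^2f\le4\int h^2f$. Fubini's theorem gives
$$\int h\,\Gamma_nf=\int\tilde h\,g_nf.\tag{3.1}$$
Hence the $\Gamma_n(\tau_n)$ are martingale differences, and
$$\gamma:=\Big(\sum_n\mathbb E\Gamma_n(\tau_n)^2\Big)^{1/2}\le2\|F\|.$$
Also $\sup_{s\le\tau_n}\Gamma_n(s)^2\le2\int_0^{\tau_n}|\Gamma_ng_n|\lambda$, and the right-hand side has mean $2\mathbb E|\Gamma_ng_n|(\tau_n)$. With Doob's inequality we obtain
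$$\mathbb E\sup_t|N^{k,F}_t|^2\le8\gamma^2+4\gamma\|F\|\le20\gamma\|F\|.\tag{3.2}$$

Suppose now that $Q_lF=0$ for some $l\ge k$. Let
$$Y=\sum_n\big(\tilde\Gamma_n(\tau_n)-\mathbb E[\tilde\Gamma_n(\tau_n)|\mathcal G^k_{n-1}]\big).$$
Taking $h=\Gamma_n$ in (3.1) gives $\gamma^2=\mathbb E[FY]=\mathbb E[F(1-Q_l)Y]$. Since $\tilde\Gamma_n'=\lambda(\tilde\Gamma_n-\Gamma_n)$ and $\lambda$ is bounded, Lemma 2.1 gives $\|(1-Q_l)Y\|\le C2^{k-l}\gamma$. Thus $\gamma\le C2^{k-l}\|F\|$, and (3.2) becomes
$$\big\|\sup_t|N^{k,F}_t|\big\|\le C2^{(k-l)/2}\|F\|\qquad\text{when }Q_lF=0.\tag{3.3}$$

For general $F$ write
$$F=Q_kF+\sum_{l=k+1}^L(Q_l-Q_{l-1})F+(1-Q_L)F.$$
The jump $\Delta^k_nQ_kF$ is a $\mathcal G^k_{n-1}$-measurable multiple of $\sigma^k_n$, so $N^{k,Q_kF}=0$. Applying (3.3) to the other terms and letting $L\to\infty$ gives
$$\big\|\sup_t|N^{k,F}_t|\big\|\le C\sum_{l>k}2^{(k-l)/2}\|(Q_l-Q_{l-1})F\|.$$
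The pieces $(Q_l-Q_{l-1})F$ are orthogonal, so Young's convolution inequality completes the proof. $\square$

We can now state the main result of this section.

**Theorem 3.1.** *Let $X=X_0+M+N$, where $M\in\mathrm H^2$ and $N$ is any Wiener functional with $N_0=0$.*

(i) *$M^{k,X}-M^{k,N}\to M$ uniformly on $[0,T]$ almost surely, and in $\mathrm B^2$.*

(ii) *$M^{k,X}\to M$ in $\mathrm B^2$ if and only if $e_k(N)\to0$.*

(iii) *If $\sum_ke_k(N)<\infty$, then $M^{k,X}\to M$ uniformly on $[0,T]$ almost surely. If, in addition, $N$ is continuous and $\mathbb E\sup_{t\le T}|N_t|<\infty$, then $N^{k,X}\to N$ in the same sense.*

*Proof.* By linearity, $M^{k,X}-M^{k,N}=\delta^kM-N^{k,M}$. So (i) follows from Lemma 3.1 and Proposition 3.1. Part (ii) and the first claim of (iii) follow from (i) and (2.5). For the last claim, apply Lemma 3.1 to $N^{k,X}=\delta^kX-X_0-M^{k,X}$. $\square$

**Remark 3.1.** Parts (i) and (ii) apply to every functional covered by Theorem 3.1 of [10]. For $p\ge1$, Jensen's inequality gives
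$$e_{k,p}(N)\le\mathbb E\sum_n|N_{T^k_n}-N_{T^k_{n-1}}|^p1_{\{T^k_n\le T\}}.\tag{3.4}$$
The mesh on $[0,T]$ decays geometrically in every $L^q$. Hence (iii) applies if $N$ is Hölder continuous of order greater than $1/2$ with a Hölder constant in some $L^r$, $r>2$. Fractional Brownian motion with Hurst index above $1/2$ is an example. We do not claim that summability is necessary in (iii).

**Remark 3.2.** The hypotheses of [10] alone do not give convergence in measure of the derivative. Take the deterministic function
$$N_t=\sum_{q\ge1}2^{-q^2}\sin(4^{q^2}t).$$
It is $\frac12$-Hölder, so $\sup_ke_k(N)<\infty$. Its jumps $\Delta^k_nN$ are independent of the signs, so $\mathbb E[\delta^kN,A^k]_t^2\le4^{-k}e_k(N)\to0$. By Lemma 3.1, the hypotheses of [10] hold for $X=N$, with $M=0$.

For $k=q^2$ and $u=4^kT^k_{n-1}$,
$$2^k\Delta^k_nN=\sin(u+\tau^k_n)-\sin u+O\big(4^{-q}(1+\tau^k_n)\big).$$
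For some $c>0$ and all $u$, we have $\mathbb P(|\sin(u+\tau)-\sin u|>c)\ge1/2$. Summing over $n\le T4^k/2$ shows that
$$\liminf_q\mu_T\big(|\mathcal D^{q^2}N|>c/2\big)>0.$$
By (2.3) and (2.5), $M^{k,N}$ does not tend to zero in $\mathrm B^2$ either.

## 4. The stochastic derivative

### 4.1. Almost orthogonality

For $m\ge1$, the *rank* of $T^l_m$ is the least level $j$ at which this time occurs among the $T^j_n$. It is determined by $\sigma^l_1,\dots,\sigma^l_m$, so it is $\mathcal A^l_m$-measurable. For $j\ge1$ define
$$R^\circ_jF=\sum_m1_{\{\operatorname{rank}T^j_m=j\}}R^j_mF,\qquad \Theta_j=R_j^\circ P_{j-1}.$$
Then $R^\circ_j$ is an orthogonal projection with $R^\circ_j\le R_j$. It omits the last subcell of each cell of level $j-1$. The duration of that subcell provides the smoothing in the next lemma.

**Lemma 4.1.** *We have $\Theta_jQ_{j-1}=0$, and $\|\Theta_j(1-Q_l)\|\le C2^{j-l}$ for $l\ge j-1$.*

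*Proof.* First, $\Theta_jQ_{j-1}=R^\circ_jQ_jQ_{j-1}=0$.

For the second claim we estimate the adjoint. Let $G=R^\circ_jF$, and let $\psi_n$ be the increment of $\mathbb E[G|\mathcal F_t]$ over $I^{j-1}_n$. Then $\sum_n\|\psi_n\|^2\le\|F\|^2$ and
$$P_{j-1}G=\sum_n\phi_n(\tau^{j-1}_n,\sigma^{j-1}_n),\qquad \phi_n(\tau^{j-1}_n,\sigma^{j-1}_n)=\mathbb E[\psi_n|\mathcal K^{j-1}_n].$$
By Lemma 2.1, it suffices to prove that $\mathbb E\phi_n'(\tau^{j-1}_n,\sigma^{j-1}_n)^2\le C\|\psi_n\|^2$.

Condition on $\mathcal F_{T^{j-1}_{n-1}}$ and drop the index $n$. Write $\theta=\tau^{j-1}_n$ and $\sigma=\sigma^{j-1}_n$. Let $I^j_\nu$ be the last subcell of $I^{j-1}_n$, and write $\theta=\theta'+\hat\tau/4$ with $\hat\tau=\tau^j_\nu$. The event $\{\nu=m\}$ is in $\mathcal A^j_m$, and on it $\psi,\theta',\sigma$ are $\mathcal A^j_m$-measurable. Therefore $\hat\tau$ has density $f$ and is independent of $(\psi,\theta',\sigma)$. It follows that
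$$\phi(t,s)f(t)=4\,\mathbb E\big[\psi f(4(t-\theta'))\,\big|\,\sigma=s\big].$$
Differentiating in $t$ and putting $\rho=f'/f$, we get
$$\phi'(\theta,\sigma)=\mathbb E\big[\psi\,(4\rho(\hat\tau)-\rho(\theta))\,\big|\,\theta,\sigma\big].$$
Since $\theta\ge\hat\tau/4$, (2.1) gives $|4\rho(\hat\tau)-\rho(\theta)|\le C(1+\hat\tau^{-2})$. This bound is square-integrable and independent of $\psi$, which proves the claim. $\square$

The next inequality shows that, up to a constant, the levels interact only through their common hitting times.

**Proposition 4.1.** *Let $G^k_n\in L^2(\mathcal K^k_n)$ be a finite family with $\mathbb E[G^k_n|\mathcal A^k_n]=0$. Put $G_k(t)=\sum_nG^k_n1_{\{T^k_n=t\}}$ and $\Sigma(t)=\sum_kG_k(t)$. Then*
$$\Big\|\sum_{k,n}G^k_n\Big\|^2\le C\Big(\mathbb E\sum_t\Sigma(t)^2+\sum_{k,n}\|G^k_n\|^2\Big).$$

*Proof.* Put $G_k=\sum_nG^k_n$, $U=\sum_kG_k$ and $U_j=\sum_{k<j}G_k$. Let $a^2=\mathbb E\sum_t\Sigma(t)^2$ and $b^2=\sum_k\|G_k\|^2$.

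Let $i\le l$, let $D=\{T^l_m=T^i_n\}$, and let $Y$ be in the range of $P_i$. We claim that
$$\mathbb E[Y\,G^l_m1_D]=\mathbb E[(R^i_nY)\,G^l_m1_D].\tag{4.1}$$
Indeed, $G^l_m1_D$ is $\mathcal F_{T^i_n}$-measurable, and
$$\mathbb E[Y|\mathcal F_{T^i_n}]=\mathbb E[Y|\mathcal K^i_n]=R^i_nY+\mathbb E[Y|\mathcal A^i_n].$$
On $D$ we have $T^i_{n-1}\le T^l_{m-1}$. Both $1_D$ and $\sigma^i_n1_D$ are functions of $\sigma^l_1,\dots,\sigma^l_m$. So $1_D\mathbb E[Y|\mathcal A^i_n]$ is $\mathcal A^l_m$-measurable and is orthogonal to $G^l_m$. This proves (4.1).

For $k<l$, apply (4.1) with $Y=G_k$. Take $i=k$ when $T^l_m$ has rank at most $k$, and $i=j$ when it has rank $j>k$. This gives
$$\mathbb E[G_kG_l]=\mathbb E\sum_tG_k(t)G_l(t)+\sum_{j=k+1}^l\mathbb E\sum_n1_{\{\operatorname{rank}T^j_n=j\}}(R^j_nG_k)\,G_l(T^j_n).$$
We also have $\|G_k\|^2=\mathbb E\sum_tG_k(t)^2$, and $\Sigma(t)=\sum_{l\ge j}G_l(t)$ at a time $t$ of rank $j$. Summing over $k$ and $l$ yields
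$$\|U\|^2=a^2+2\sum_{j\ge1}\mathbb E\sum_n1_{\{\operatorname{rank}T^j_n=j\}}(R^j_nU_j)\,\Sigma(T^j_n)\le a^2+2a\Big(\sum_{j\ge1}\|R^\circ_jU_j\|^2\Big)^{1/2}.$$

Since $P_{j-1}U_j=U_j$, Lemma 4.1 allows us to write
$$R^\circ_jU_j=\Theta_jU-\sum_{l\ge j}\Theta_jG_l=\sum_{l\ge j}\Theta_j\big((Q_l-Q_{l-1})U-G_l\big).$$
As $Q_lG_l=0$, the same lemma bounds the norm of the $l$th term by
$$C2^{j-l}\big(\|(Q_l-Q_{l-1})U\|+\|G_l\|\big).$$
Young's inequality gives $\sum_j\|R_j^\circ U_j\|^2\le C(\|U\|^2+b^2)$. Hence $\|U\|^2\le a^2+Ca(\|U\|+b)$, and the result follows. $\square$

### 4.2. Maximal inequalities

**Definition 4.1.** A *selection* is a finite family $s=(s^k_n)$ of $\mathcal K^k_n$-measurable variables with values in $\{-1,0,1\}$, such that the cells $I^k_{n+1}$ with $s^k_n\neq0$ are pairwise disjoint. We put
$$v(s)=\sum_{k,n}\varepsilon_k^2\,\mathbb E|s^k_n|=\mathbb E\sum_{k,n}|s^k_n|\,|I^k_{n+1}|$$
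and
$$W_k(s)=\varepsilon_k\sum_n\big(s^k_n-\mathbb E[s^k_n|\mathcal F_{T^k_{n-1}}]\big),\qquad W(s)=\sum_kW_k(s).$$

**Lemma 4.2.** *Let $F^{(k)}\in L^1$ and $\alpha>0$. Then $\mu_T(\sup_k|\mathcal D^kF^{(k)}|>\alpha)$ is at most the supremum of $v(s)$ over the selections such that $s^k_n=0$ on $\{T^k_n>T\}$ and*
$$\alpha v(s)\le\sum_k\mathbb E[F^{(k)}W_k(s)].\tag{4.2}$$

*Proof.* Put $s^k_n=\operatorname{sgn}\Delta^k_nF^{(k)}$ if $T^k_n\le T$ and $k$ is the least level $j$ for which $|\mathcal D^jF^{(j)}|>\alpha$ on $I^k_{n+1}$. Otherwise put $s^k_n=0$.

For $j\le k$, the process $\mathcal D^jF^{(j)}$ is constant on $I^k_{n+1}$, with a $\mathcal G^k_n$-measurable value. So $s^k_n$ is $\mathcal G^k_n$-measurable. The chosen cells are disjoint by minimality, and they cover the set in question.

Every finite subfamily is a selection and satisfies $\alpha v(s)\le\sum\varepsilon_k\mathbb E[s^k_n\Delta^k_nF^{(k)}]$. This is (4.2), since $\mathbb E[s^k_n|\mathcal G^k_{n-1}]=\mathbb E[s^k_n|\mathcal F_{T^k_{n-1}}]$. $\square$

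**Lemma 4.3.** *Every selection satisfies $\|W(s)\|^2\le Cv(s)$.*

*Proof.* Put $G^k_n=\varepsilon_k(s^k_n-\mathbb E[s^k_n|\mathcal A^k_n])$ and $h^k_n=\mathbb E[s^k_n\sigma^k_n|\mathcal F_{T^k_{n-1}}]$. Then
$$W(s)=\sum_{k,n}G^k_n+\int_0^\infty\sum_{k,n}h^k_n1_{I^k_n}\,dB.$$

We have $\sum\|G^k_n\|^2\le v(s)$. Since $|G^k_n|\le2\varepsilon_k$,
$$\Sigma(t)^2\le2\sum_k|G_k(t)|\sum_{l\ge k}|G_l(t)|\le8\sum_k\varepsilon_k|G_k(t)|.$$
Thus $\mathbb E\sum_t\Sigma(t)^2\le16v(s)$, and Proposition 4.1 bounds the first term.

Put $q^k_n=\mathbb E[|s^k_n|\,|\,\mathcal F_{T^k_{n-1}}]$, so that $|h^k_n|\le q^k_n$. The second moment of the Itô integral is at most
$$2\,\mathbb E\sum_{k,n}q^k_n\sum_{I^l_m\subset I^k_n}q^l_m|I^l_m|=2\,\mathbb E\sum_{k,n}q^k_n\sum_{I^l_m\subset I^k_n}|s^l_m|\,|I^l_{m+1}|.$$
The equality follows by conditioning each term on $\mathcal F_{T^l_{m-1}}$. The selected cells in the last inner sum are disjoint and lie in $I^k_n\cup I^k_{n+1}$. The whole expression is therefore at most $4v(s)$. $\square$

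For bounded $W$, let $\|W\|^2_{\mathrm{BMO}}=\sup_S\|\operatorname{Var}(W|\mathcal F_S)\|_\infty$, where $S$ ranges over stopping times. We use two classical facts about continuous martingales ([9], Chapter 2). The John–Nirenberg inequality states that, for a universal $c_0>0$,
$$\mathbb E\big[\exp\big(c_0|W-\mathbb E[W|\mathcal F_S]|/\|W\|_{\mathrm{BMO}}\big)\,\big|\,\mathcal F_S\big]\le2.$$
Fefferman's inequality states that, when $\mathbb EW=0$,
$$|\mathbb E[FW]|\le C\|W\|_{\mathrm{BMO}}\,\mathbb E\sup_t|\mathbb E[F|\mathcal F_t]|.$$

**Lemma 4.4.** *There are universal constants $b,c>0$ with the following property. If a selection satisfies $s^k_n=0$ for $k<m$ and on $\{T^k_n>T\}$, then*
$$\|W(s)\|_{\mathrm{BMO}}\le C_T,\qquad \mathbb E\exp\big(c2^m|W(s)|\big)\le\exp\big(b(4^mT+1)\big).$$

*Proof.* Let $S$ be a stopping time. Split the terms of $W(s)$ into three groups.

* The terms with $T^k_n\le S$ have an $\mathcal F_S$-measurable sum.
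* There is at most one term per level with $T^k_{n-1}<S<T^k_n$. The sum of these is bounded by $4\varepsilon_m$.
* For $D\in\mathcal F_S$, the sum of the remaining terms times $1_D$ equals $W(s')$, where $s'$ is the selection $(s^k_n1_{D\cap\{S\le T^k_{n-1}\}})$.

Applying Lemma 4.3 to $s'$ for every $D$, we obtain
$$\operatorname{Var}(W(s)|\mathcal F_S)\le C\big(\varepsilon_m^2+\mathbb E[L_S|\mathcal F_S]\big),\qquad L_S=\sum_{k,n}|s^k_n|\,|I^k_{n+1}|\,1_{\{S\le T^k_{n-1}\}}.\tag{4.3}$$
Every selected cell ends by the first $T^0_i$ exceeding $T$, and $L_S=0$ if $S>T$. Hence $\mathbb E[L_S|\mathcal F_S]\le T+1$. This proves the first claim.

Next let $V_i=W(s^{(i)})$, where $s^{(i)}=(s^k_n1_{\{I^k_n\subset I^m_i\}})$. Then $V_i$ is $\mathcal F_{T^m_i}$-measurable and centered given $\mathcal F_{T^m_{i-1}}$. For the selection $s^{(i)}$,
$$L_S\le\big(T^m_{i+1}-(S\vee T^m_{i-1})\big)1_{\{S<T^m_i\}}.$$
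The conditional mean of this given $\mathcal F_S$ is at most $2\varepsilon_m^2$. So (4.3) gives $\|V_i\|_{\mathrm{BMO}}\le C\varepsilon_m$.

Choose $c$ so that $\mathbb E[\exp(2c2^m|V_i|)|\mathcal F_{T^m_{i-1}}]\le2$, and $b$ so that $\mathbb Ee^{-2b(\tau\wedge1)}\le1/2$. By the Cauchy–Schwarz inequality,
$$\exp\sum_{i\le n}\big(c2^m|V_i|-b(\tau^m_i\wedge1)\big)$$
is a supermartingale in $n$. Stop it at $\nu=\min\{i:T^m_i\ge T\}$. We have $W(s)=\sum_{i\le\nu}V_i$ and $\sum_{i\le\nu}(\tau^m_i\wedge1)\le4^mT+1$. The second claim follows. $\square$

**Lemma 4.5.** *For $F\in L^1$ and each fixed $k$,*
$$\mu_T(|\mathcal D^kF|>\alpha)\le9\sqrt T\,\|F\|_1/\alpha.$$

*Proof.* Let $S_n^2=\sum_{i\le n}(\Delta^k_iF)^2$. Burkholder's inequality [4] states that $a\mathbb P(S_\infty>a)\le3\|F\|_1$ for all $a>0$. The measure in question is at most
$$T\,\mathbb P(S_\infty>a)+\sum_n\varepsilon_k^2\,\mathbb P(|\Delta^k_nF|>\alpha\varepsilon_k,\ S_n\le a)\le\frac{3T\|F\|_1}{a}+\frac{\mathbb E(S_\infty\wedge a)^2}{\alpha^2}.$$
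The last expectation is at most $6a\|F\|_1$. Take $a=\alpha\sqrt T$. $\square$

Let $\Psi(x)=x\sqrt{\log(e+x)}$ and $\|F\|_\Psi=\inf\{r>0:\mathbb E\Psi(|F|/r)\le1\}$.

**Theorem 4.1.** *For every $\alpha>0$,*
$$\mu(\mathcal D^*F>\alpha)\le C\alpha^{-2}\|F\|^2,\tag{4.4}$$
$$\mu_T(\mathcal D^*F>\alpha)\le C_T\alpha^{-1}\,\mathbb E\sup_t|\mathbb E[F|\mathcal F_t]|,\tag{4.5}$$
$$\mu_T(\mathcal D^*F>\alpha)\le C_T\alpha^{-1}\|F\|_\Psi.\tag{4.6}$$

*Proof.* Apply Lemma 4.2 with $F^{(k)}=F$. Lemma 4.3 gives $\alpha v(s)\le C\|F\|v(s)^{1/2}$, and (4.4) follows on letting $T\to\infty$. Lemma 4.4 and Fefferman's inequality give (4.5).

For (4.6), by homogeneity we may assume that $\mathbb E\Psi(|F|)\le1$. Put $y_m=\exp(4^m)$ and
$$F^{(k)}=F1_{\{|F|\le y_k\}},\qquad F_0=F^{(0)},\qquad F_m=F^{(m)}-F^{(m-1)}.$$
The number of $k$ with $y_k<x$ is at most $\sqrt{\log(e+x)}$. So Lemma 4.5 gives
$$\sum_k\mu_T\big(|\mathcal D^k(F-F^{(k)})|>\alpha\big)\le\frac{9\sqrt T}{\alpha}\sum_k\mathbb E\big[|F|1_{\{|F|>y_k\}}\big]\le\frac{9\sqrt T}\alpha.\tag{4.7}$$

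Now let $s$ be as in Lemma 4.2 for the sequence $F^{(k)}$, and put $W_{\ge m}=\sum_{k\ge m}W_k(s)$. Then $\alpha v(s)\le\sum_m\mathbb E[F_mW_{\ge m}]$. Take $K=(1+bT)/c$. Using $x^+\le e^{\theta x}/\theta$ with $\theta=c2^m$, and then Lemma 4.4, we find
$$\mathbb E|F_mW_{\ge m}|\le K2^m\|F_m\|_1+y_m\,\mathbb E\big(|W_{\ge m}|-K2^m\big)^+\le K2^m\|F_m\|_1+c^{-1}e^b2^{-m}.$$
On $\{F_m\ne0\}$ we have $2^m\le2\sqrt{\log(e+|F|)}$. Hence $\sum_m2^m\|F_m\|_1\le2$, and $\alpha v(s)\le C_T$. Together with (4.7), this gives $\mu_T(\mathcal D^*F>2\alpha)\le C_T/\alpha$. $\square$

**Remark 4.1.** Inequality (4.4) cannot be improved to strong type. Let $F_a=\cos(aT^0_1)$ and fix $k$. By the Riemann–Lebesgue lemma, $\mathbb E[F_a|\mathcal G^k_n]\to0$ uniformly on $\{T^k_n<T^0_1\}$ as $a\to\infty$. So $|\mathcal D^kF_a|=2^k|F_a+o(1)|$ on the cell of level $k$ that starts at $T^0_1$.

These cells are nested, and their lengths are independent of $F_a$, with means $4^{-k}$. Each level therefore contributes $\frac34\mathbb EF_a^2+o(1)$ to $\int(\mathcal D^*F_a)^2d\mu$. This integral tends to infinity, although $|F_a|\le1$.

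### 4.3. Convergence

**Theorem 4.2.** *Let $X=X_0+M+N$, where $M=\int H\,dB$ is a martingale on $[0,T]$ and $N$ is a Wiener functional. Assume that*
$$\mathbb E\Psi(|M_T|)<\infty\qquad\text{or}\qquad\mathbb E\sup_{t\le T}|M_t|<\infty.$$
*Then $\mathcal D^kX-\mathcal D^kN\to H$ $\mu_T$-almost everywhere. If, in addition,*
$$\sum_k2^{-(2-p)k}e_{k,p}(N)<\infty\qquad\text{for some }p>0,\tag{4.8}$$
*then $\mathcal D^kX\to H$ $\mu_T$-almost everywhere.*

*If $M\in\mathrm H^2$ and $e_k(N)\to0$, then $\mathcal D^kX\to H$ in $L^2(\mu_T)$.*

*Proof.* First let $F$ be a function of $\sigma^j_1,\dots,\sigma^j_n$. Then $F=\mathbb EF+\sum_{i\le n}h_i\varepsilon_j\sigma^j_i$, where $h_i$ is a function of the earlier signs, and $H^F=\sum_{i\le n}h_i1_{I^j_i}$.

For $k\ge j$, the ratio $\Delta^k_mF/(\varepsilon_k\sigma^k_m)$ is the value of $H^F$ on $I^k_m$. So $\mathcal D^kF=H^F$ outside the cells of level $k$ that start at $T^j_0,\dots,T^j_n$. The union of these cells decreases in $k$ and has measure at most $(n+1)4^{-k}$. Hence $\mathcal D^kF\to H^F$ almost everywhere and in $L^2(\mu)$.

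Such variables are dense in $L^2$, and $\int|\mathcal D^kF|^2d\mu\le\|F\|^2$. So the $L^2(\mu)$ convergence extends to all $F\in L^2$.

Suppose that almost everywhere convergence holds for $F'$. Then
$$\limsup_k|\mathcal D^kF-H^F|\le\mathcal D^*(F-F')+|H^{F-F'}|.\tag{4.9}$$
If $F'\to F$ in $L^1$, the martingale of $F-F'$ tends to zero uniformly in probability. Its bracket then tends to zero in probability, so $H^{F-F'}\to0$ in $\mu_T$-measure. By (4.4) and (4.9), almost everywhere convergence holds for all $F\in L^2$.

Now take $F=M_T$. If $\mathbb E\Psi(|F|)<\infty$, use (4.9) and (4.6) with $F'=F1_{\{|F|\le n\}}$. If $\mathbb E\sup|M|<\infty$, use (4.9) and (4.5), with $F'$ the terminal value of $M$ stopped on leaving $(-n,n)$. In both cases, letting $n\to\infty$ gives $\mathcal D^kM\to H$ almost everywhere.

Finally, $\mathcal D^kX=\mathcal D^kM+\mathcal D^kN$. By (2.3), condition (4.8) gives $\sum_k|\mathcal D^kN|^p<\infty$ almost everywhere, and $e_k(N)\to0$ gives $\mathcal D^kN\to0$ in $L^2(\mu_T)$. $\square$

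**Remark 4.2.** For $p=2$, condition (4.8) is the hypothesis of Theorem 3.1(iii). Under the assumptions of that statement, all three limits in (1.2) therefore hold pointwise.

Condition (4.8) also holds if $\sup_ke_{k,p}(N)<\infty$ for some $p<2$. By (3.4), this includes every $N$ of integrable variation. Remark 3.2 shows that boundedness for $p=2$ is not enough.

The $L^2$ statement for martingales is elementary, and analogues for other schemes appear in [1, 3]. The new content of Theorem 4.2 is the pointwise convergence.

## 5. The Clark–Ocone formula

It remains to show that $\Psi$ is optimal. The idea is to hide, early in the path, a sequence of signs that successive levels of the scheme reveal one at a time. The payoff rewards the walk for reproducing them in reverse order.

**Lemma 5.1.** *Let $0<\eta<T$. For all sufficiently small $a>0$, there are an event $J\in\mathcal F_T$ with $\mathbb P(J)\le a$ and a finite set $\Lambda$ of levels such that*
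$$\mu_T\Big(\max_{k\in\Lambda}|\mathcal D^k1_J|<\frac a4\sqrt{\frac{\log(1/a)}T}\Big)\le2\eta.$$

*Proof.* For $k\ge1$, the pair $(T^k_1,T^{k-1}_1)$ has a density, by the strong Markov property at $T^k_1$. By symmetry, it is independent of $\sigma^{k-1}_1$. Let $U_k$ be the conditional distribution function of $T^k_1$ given $T^{k-1}_1$, evaluated at $T^k_1$. Then $U_k$ is uniform on $[0,1]$ and is a function of $(T^k_1,T^{k-1}_1)$. It is independent of $(T^{k-1}_1,\sigma^{k-1}_1)$, and hence of $\mathcal G^{k-1}_\infty$.

Let $j$ be the largest integer with $T4^j\le\log_2(1/a)$. Then $2^j\ge\frac12\sqrt{\log(1/a)/T}$. Put
$$n=\lfloor(T-\eta)4^j\rfloor,\qquad \beta=2^{n-1}a\le1,\qquad k_i=j+n+1-i,\qquad \xi_i=\operatorname{sgn}(U_{k_i}-\tfrac12).$$
Define
$$J'=\{U_{k_1}\le\beta\}\cap\{\sigma^j_i=\xi_i\text{ for }2\le i\le n\}.$$
We have $1_{J'}=2^{1-n}1_{\{U_{k_1}\le\beta\}}\prod_{i=2}^n(1+\xi_i\sigma^j_i)$. Conditioning on one level at a time gives
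$$\mathbb E[1_{J'}|\mathcal G^{k_i}_\infty]=a\prod_{l=i}^n(1+\xi_l\sigma^j_l),\qquad2\le i\le n+1.\tag{5.1}$$
In particular, $\mathbb P(J'|\mathcal G^j_\infty)=a$.

Fix $2\le i\le n$. All the $\xi_l$ are known at time $T^j_1$. So for $T^j_{i-1}\le t\le T^j_i$, the conditional expectation of (5.1) given $\mathcal F_t$ is
$$a\big(1+\xi_i2^j(B_t-B_{T^j_{i-1}})\big).$$
When $t=T^{k_i}_m$ lies in this range, the expression is $\mathcal G^{k_i}_m$-measurable. It therefore equals $\mathbb E[1_{J'}|\mathcal G^{k_i}_m]$. Consequently, $\mathcal D^{k_i}1_{J'}=a2^j\xi_i$ on $I^j_i$, except on its first subcell of level $k_i$.

Let $\Lambda=\{k_2,\dots,k_n\}$. We have shown that $\max_{k\in\Lambda}|\mathcal D^k1_{J'}|\ge a2^j$ outside a set of $\mu_T$-measure at most
$$4^{-j}+\sum_{k>j}4^{-k}+\mathbb E(T-T^j_n)^+.$$
This tends to $\eta$ as $a\to0$.

Finally, put $J=J'\cap\{T^j_n\le T\}$, which is in $\mathcal F_T$. Then $\mathbb P(J'\setminus J)=a\,\mathbb P(T^j_n>T)$. By Lemma 4.5,
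$$\mu_T\Big(\max_{k\in\Lambda}|\mathcal D^k1_{J'\setminus J}|>a\Big)\le9\sqrt T\,n\,\mathbb P(T^j_n>T).$$
This tends to zero by Chernoff's bound, since $\tau$ has an exponential moment. As $a(2^j-1)\ge a2^{j-1}$, the lemma follows. $\square$

**Theorem 5.1.** *Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing.*

(i) *For every $F\in L^1(\mathcal F_T)$, we have $\mathcal D^kF\to H^F$ in $\mu_T$-measure.*

(ii) *If $\liminf_{x\to\infty}\Phi(x)/(x\sqrt{\log x})>0$, the convergence holds $\mu_T$-almost everywhere whenever $\mathbb E\Phi(|F|)<\infty$.*

(iii) *If this lower limit is zero, there is a nonnegative $F\in L^1(\mathcal F_T)$ with $\mathbb E\Phi(F)<\infty$ such that*
$$\limsup_{k\to\infty}|\mathcal D^kF|=\infty\qquad\mu_T\text{-almost everywhere}.$$

*Proof.* Part (ii) is contained in Theorem 4.2. Part (i) follows from the bounded case by Lemma 4.5 and the continuity of $F\mapsto H^F$ noted after (4.9).

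For (iii), we construct $F=\sum_{q\ge1}\frac{x_q}2\,1_{J_q}$ inductively. Suppose that the terms of index less than $q$ have been chosen, together with finite sets of levels $\Lambda_r$, $r<q$. Their sum $F_{<q}$ is bounded. By (4.4), there is $L_q>0$ with $\mu_T(\mathcal D^*F_{<q}>L_q)\le2^{-q}$.

For large $x$ put
$$a(x)=\frac{8\sqrt T\,(L_q+q+1)}{x\sqrt{\log x}}.$$
By hypothesis, we can choose $x_q\ge2x_{q-1}$ (with $x_0=1$) such that Lemma 5.1 applies to $a_q=a(x_q)$ and $\eta=2^{-q}T$, and
$$a_q\Phi(x_q)\le2^{-q},\qquad a_qx_q\le\frac{2^{-q}}{1+\sum_{r<q}|\Lambda_r|}.$$
Let $J_q$ and $\Lambda_q$ be given by that lemma. Since $1/a_q\ge x_q$,
$$\max_{k\in\Lambda_q}\big|\mathcal D^k(\tfrac{x_q}21_{J_q})\big|\ge L_q+q+1$$
outside a set of measure at most $2^{1-q}T$.

The sum $F_{>q}$ of the later terms has $\|F_{>q}\|_1\le2^{-q}/|\Lambda_q|$. By Lemma 4.5, $\max_{k\in\Lambda_q}|\mathcal D^kF_{>q}|\le1$ outside a set of measure at most $9\sqrt T\,2^{-q}$.

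Altogether, $\mu_T(\mathcal D^*F<q)\le C_T2^{-q}$ for every $q$. So $\mathcal D^*F=\infty$ almost everywhere. Each $\mathcal D^kF$ is finite, so the upper limit is infinite too.

Finally, $\mathbb EF\le\sum_qa_qx_q<\infty$, and almost surely only finitely many $J_q$ occur. If $J_q$ is the last one that occurs, then $F\le x_q$. Therefore
$$\mathbb E\Phi(F)\le\Phi(0)+\sum_qa_q\Phi(x_q)<\infty.\qquad\square$$
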